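# A short proof of exact recovery of the noise index in a semiparametric convolution model

Claude

*Autonomous unpublished manuscript*

**Abstract:** A sample from an unknown density $f$ is observed through additive symmetric stable noise, whose self-similarity index $s$ is an unknown point of a growing grid. Butucea, Matias and Pouet introduced an estimator of $s$ and bounded its error probability exponentially. We prove that bound in about a page, with the same estimator, assumptions and constant, and without quoting any concentration inequality. The point is that, on a single event, every comparison made by the procedure correctly answers a question of the form "is $s\le s_l$?". This replaces the case analysis of the original proof and shows that no candidate other than $s$ is selected. We then derive the rates of the plug-in estimators and test, correcting the bandwidth used for $\int f^2$.

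## 1. Introduction

### *Semiparametric convolution model*

The data are
$$Y_\nu=X_\nu+\varepsilon_\nu,\qquad 1\le \nu\le n,$$
where all the variables on the right are independent. The $X_\nu$ have an unknown density $f$, and the $\varepsilon_\nu$ have a **symmetric stable** density $g$ with Fourier transform
$$\Phi^g(u)=\exp(-|u|^s). \tag{1}$$
A known scale parameter can be removed by rescaling the data. The **self-similarity index** $s$ is an unknown point of a grid
$$S_n=\{\underline s=s_1<\dots<s_N=\bar s\},\qquad 0<\underline s<\bar s\le 2,$$
whose endpoints do not depend on $n$. The observations have density $p=f*g$, so that $\Phi^p=\Phi^f\Phi^g$. We write $\mathbb P_{f,s}$ and $\mathbb E_{f,s}$ for probability and expectation in this model. The following condition separates the signal from the noise.

**Assumption (A)** For known $A,\beta'>0$ and some $u_*>0$, we have $|\Phi^f(u)|\ge A|u|^{-\beta'}$ whenever $|u|\ge u_*$.

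Deconvolution with an unknown noise scale was studied in [9] and [3], and the choice between Gaussian and Laplace noise in [10]. The problem of an unknown index is due to Butucea, Matias and Pouet. Their preprint [4] considers a rule based on a single frequency. Their paper [5] uses one frequency for each candidate, and its main result, Proposition 1, bounds the probability that this rule misses $s$. The other results of [5] are corollaries. We know of no other proof of that proposition.

The proof in [5] treats separately two ways of overestimating $s$, underestimation, and the default value $s_1$. It uses two asymptotic expansions and four tail estimates, at two different scales. Ours consists of one inequality for the margins, one equivalence that covers all the comparisons, and one tail estimate.

Our tail estimate also supplies a missing step. In [5], a bound $\exp\{-nt^2(1+o(1))\}$ for a deviation of size $t$ of the empirical Fourier transform is attributed to Hoeffding's inequality. Boundedness alone cannot give this constant: for an average of random signs, the exponent is asymptotic to $nt^2/2$ when $t\to0$ and $nt^2\to\infty$. The constant is nevertheless valid here, because at high frequency every projection of $e^{iuY_1}$ has second moment close to $1/2$.

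The procedures are those of [5], as are the idea of comparing the sampling error with the gaps between envelopes of $|\Phi^p|$ and the reduction of the corollaries to known $s$. The tail estimate combines two standard devices, discretization of the circle and Bernstein's exponential moment method (see [1, Chapter 2]). For the quadratic statistics we use Hoeffding's decomposition [8], as in [2].

### *Roadmap*

Section 2 states the main result and Section 3 its consequences for $f$. All proofs are in Section 4, which begins with the complete proof of the main result.

## 2. Recovery of the self-similarity index $s$

For $u>0$, put
$$b_l(u)=e^{-u^{s_l}},\qquad a_l(u)=Au^{-\beta'}b_l(u).$$
For $u\ge1$, both are nonincreasing in $l$. If $s=s_k$, then (1) and (**A**) give
$$a_k(u)\le|\Phi^p(u)|\le b_k(u),\qquad u\ge u_*. \tag{2}$$
The thresholds of the procedure are the midpoints
$$m_l=\tfrac12(a_l+b_{l+1})\quad(1\le l<N),\qquad m_0=+\infty,\quad m_N=-\infty.$$
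Let $\hat\Phi_n(u)=n^{-1}\sum_{\nu}e^{iuY_\nu}$. Given frequencies $u_1,\dots,u_N$, define
$$\hat S_n=\big\{s_j:\ m_j(u_j)\le|\hat\Phi_n(u_j)|<m_{j-1}(u_j)\big\},\qquad \hat s_n=\min\hat S_n, \tag{3}$$
with $\hat s_n=s_1$ if $\hat S_n$ is empty. This is estimator (4) of [5].

**Proposition 1.** *Assume* (1) *and* (**A**). *Fix $\delta>\beta'$ and $c>2\beta'$. Suppose that consecutive points of $S_n$ are at least $d_n=c/\log n$ apart, and take*
$$u_j=\Big(\frac{\log n}{2}-\frac{\delta}{s_j}\log\log n\Big)^{1/s_j}.$$
*Then, for every $k\in\{1,\dots,N\}$,*
$$\mathbb P_{f,s_k}(\hat s_n\ne s_k)\le\mathbb P_{f,s_k}\big(\hat S_n\ne\{s_k\}\big)\le \exp\{-R_n(1+o(1))\},$$
*where*
$$R_n=\frac{A^2}{4}\,2^{2\beta'/\bar s}\,(\log n)^{2(\delta-\beta')/\bar s}.$$
*The $o(1)$ is uniform in the grid, in $k$, and in the densities satisfying* (**A**) *with given $A,\beta',u_*$.*

The bound on $\mathbb P_{f,s_k}(\hat s_n\neq s_k)$ is Proposition 1 of [5]. The statement about $\hat S_n$ shows that it depends neither on taking the minimum in (3) nor on the default value.

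## 3. Adaptive estimation and tests

Let $\mathcal S(\beta,L)$ be the set of densities with $\frac1{2\pi}\int|\Phi^f(u)|^2|u|^{2\beta}du\le L$. Let $\mathcal F(\beta)$ consist of those which satisfy (**A**) with given $A,\beta',u_*$; a common $u_*$ is implicit in the suprema of [5]. The smoothness $\beta$ ranges over $[\underline\beta,\bar\beta]\subset(0,\infty)$.

Throughout this section we keep the assumptions of Proposition 1 and require
$$\delta>\beta'+\bar s/2, \tag{4}$$
which is weaker than the condition $\delta>\beta'+\bar s^2/(2\underline s)$ of [5]. All bounds hold for $n\ge n_0$, and neither $n_0$ nor the constants $C$ depend on $s,\beta,f,x$.

For a fixed bounded function $\theta$ on $[\underline s,\bar s]$, define the inverse bandwidth and the deconvolution kernel by
$$U_\sigma=\Big(\frac{\log n}{2}-\frac{\theta(\sigma)}{\sigma}\log\log n\Big)^{1/\sigma},\qquad K_\sigma(x)=\frac1{2\pi}\int_{-U_\sigma}^{U_\sigma}e^{|u|^\sigma-iux}\,du .$$
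The rates below are those of [5]. For their optimality, [5] refers to the lower bounds with known noise in [6] and [2] (see also [7]), which we neither use nor reprove.

### 3.1. Density estimation

Set $\hat f_n(x)=n^{-1}\sum_\nu K_{\hat s_n}(x-Y_\nu)$. When $\beta>1/2$, we identify $f$ with its continuous version.

**Corollary 1.** *Let $\underline\beta>1/2$ and $\theta(\sigma)=\bar\beta-\sigma+1/2$. For all $s\in S_n$, $\beta\in[\underline\beta,\bar\beta]$, $f\in\mathcal F(\beta)$ and $x\in\mathbb R$,*
$$\mathbb E_{f,s}|\hat f_n(x)-f(x)|^2\le C(\log n)^{-(2\beta-1)/s}.$$

### 3.2. Goodness-of-fit test

For $f_0\in\mathcal S(\bar\beta,L)\cup\{0\}$, set
$$\hat T_n=\frac1{n(n-1)}\sum_{\mu\ne\nu}\big\langle K_{\hat s_n}(\cdot-Y_\mu)-f_0,\ K_{\hat s_n}(\cdot-Y_\nu)-f_0\big\rangle ,$$
where the scalar product is that of $\mathbb L_2(\mathbb R)$. The choice $f_0=0$ gives an estimator of $\int f^2$. Write $\psi_{\beta,s}=(\frac12\log n)^{-\beta/s}$, and consider the condition
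$$\theta(s)\ge\bar\beta+\tfrac14\max(1-s,0). \tag{5}$$
The constant function $\theta=\bar\beta+1/4$ satisfies it for every $s$.

**Corollary 2.** *For all $s\in S_n$ satisfying* (5), *all $\beta\in[\underline\beta,\bar\beta]$ and all $f\in\mathcal F(\beta)$,*
$$\mathbb E_{f,s}\big(\hat T_n-\|f-f_0\|_2^2\big)^2\le C\psi_{\beta,s}^4 .$$

**Corollary 3.** *Let $f_0\in\mathcal F(\bar\beta)$ and $\epsilon\in(0,1)$. Reject $H_0:f=f_0$ when $|\hat T_n|>\mathcal C^\star\psi_{\bar\beta,\hat s_n}^2$. If $\mathcal C^\star$ is large enough and $\mathcal C\ge2\mathcal C^\star$, then for large $n$ the two error probabilities sum to at most $\epsilon$, uniformly over $s\in S_n$ satisfying* (5) *and over the alternative*
$$\bigcup_{\beta\in[\underline\beta,\bar\beta]}\big\{f\in\mathcal F(\beta):\ \|f-f_0\|_2^2\ge\mathcal C\psi_{\beta,s}^2\big\}.$$

**Remark 1.** Condition (5) does not always hold for the bandwidths printed in [5].

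- For $\int f^2$, [5] takes $\theta(s)=\bar\beta-s+1/2$, which satisfies (5) only for $s\le1/3$. A change is necessary: at $s=1$ this choice has mean squared error at least of order $(\log n)^{2-4\bar\beta}$, instead of $(\log n)^{-4\bar\beta}$. We prove this at the end of Section 4.
- For the test, [5] takes $\theta=2\bar\beta$, which satisfies (5) when $4\bar\beta+s\ge1$. Outside that range the variance bound used in [5] is also insufficient, and we make no claim about that bandwidth.

## 4. Proofs

*Proof of Proposition 1.* All asymptotic statements are uniform in the sense of the proposition. In particular $u_j^{s_j}\sim\frac12\log n$, $u_j\to\infty$ and $d_n\log u_j\to0$, uniformly in $j$. We take $n$ large.

**The margin.** Let $l\in\{j-1,j\}$ with $1\le l<N$, and evaluate all functions at $u=u_j$. Since $s_l\le s_{l+1}-d_n$ and $s_{l+1}\ge s_j$,
$$u^{s_{l+1}}-u^{s_l}\ge u^{s_j}(1-u^{-d_n})=(c/2+o(1))\log u .$$
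Hence $b_{l+1}/a_l\le A^{-1}u^{\beta'-c/2+o(1)}=o(1)$. Also, since $u^{s_j}\le\frac12\log n$ and $s_j\le\bar s$,
$$a_l\ge a_j=\frac{A\,u^{-\beta'}(\log n)^{\delta/s_j}}{\sqrt n}\ge\frac A{\sqrt n}\Big(2^{\beta'}(\log n)^{\delta-\beta'}\Big)^{1/s_j}\ge2\sqrt{R_n/n}.$$
So there is a single sequence $t_n\sim\sqrt{R_n/n}$ such that, for all these $j$ and $l$,
$$a_l-m_l=m_l-b_{l+1}=\tfrac12(a_l-b_{l+1})\ge t_n\quad\text{at }u_j. \tag{6}$$

**The comparisons.** Let $\mathcal E$ be the event that $|\hat\Phi_n(u_j)-\Phi^p(u_j)|<t_n$ for every $j$. On $\mathcal E$, for every $j$ and $l\in\{j-1,j\}$,
$$|\hat\Phi_n(u_j)|\ge m_l(u_j)\iff k\le l. \tag{7}$$
This is trivial for $l=0$ and $l=N$. For other $l$, (2) and (6) show that, at $u_j$,
$$|\Phi^p|\ge a_l\ge m_l+t_n\ \text{ if }k\le l,\qquad |\Phi^p|\le b_{l+1}\le m_l-t_n\ \text{ if }k>l,$$
which gives (7). Thus $s_j$ is selected in (3) exactly when $j-1<k\le j$. In other words, $\hat S_n=\{s_k\}$ on $\mathcal E$.

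**The probability of $\mathcal E$.** Put $M=\lceil\log n\rceil$ and $r=t_n\cos(\pi/M)$, so that $r\to0$ and $nr^2\sim R_n$. If $|z|\ge t_n$, then $\operatorname{Re}(\omega z)\ge r$ for some $M$-th root of unity $\omega$. The complement of $\mathcal E$ is therefore covered by $NM$ events of the form
$$\sum_{\nu=1}^n(\xi_\nu-\mathbb E\xi_\nu)\ge nr,\qquad\text{where }\ \xi_\nu=\operatorname{Re}(\omega e^{iu_jY_\nu})\in[-1,1]. \tag{8}$$
The identity $2\cos^2x=1+\cos2x$ and (1) give $2\,\mathbb E\xi_1^2\le1+|\Phi^p(2u_j)|=1+o(1)$. From $e^x\le1+x+\frac12x^2e^{|x|}$ we get
$$\mathbb Ee^{2r\xi_1}\le1+2r\,\mathbb E\xi_1+2r^2e^{2r}\,\mathbb E\xi_1^2\le\exp\{2r\,\mathbb E\xi_1+r^2(1+o(1))\}.$$
By Markov's inequality, each event (8) has probability at most
$$\exp\{-2nr^2+nr^2(1+o(1))\}=\exp\{-R_n(1+o(1))\}.$$
Since $NM=O(\log^2n)=e^{o(R_n)}$, a union bound completes the proof. $\square$

*Reduction of the corollaries to known $s$.* Write $U=U_s$, $K=K_s$ and $\theta=\theta(s)$. Let $f_n,T_n$ be the statistics $\hat f_n,\hat T_n$ with $s$ in place of $\hat s_n$.

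For every $\sigma\in S_n$,
$$\|K_\sigma\|_\infty+\|K_\sigma\|_2^2\le U_\sigma \exp(2U_\sigma^\sigma)=n^{1+o(1)}.$$
So all four statistics are $O(n^2)$ whatever the data, and the quantities they estimate are uniformly bounded. By (4) we have $R_n/\log n\to\infty$, so $\mathbb P_{f,s}(\hat s_n\ne s)\le n^{-5}$ for large $n$. Replacing $\hat s_n$ by $s$ therefore changes each mean squared error by $O(1/n)$.

We shall also use, for $\lambda\ge1$,
$$U\asymp(\log n)^{1/s},\qquad e^{U^s}\asymp\sqrt n\,U^{-\theta},\qquad \int_{-U}^Ue^{\lambda|u|^s}du\le CU^{1-s}e^{\lambda U^s}. \tag{9}$$
The first two relations come from the definition of $U$. The third follows from $U^s-u^s\ge\min(1,s)\,U^{s-1}(U-u)$ on $[0,U]$.

*Proof of Corollary 1.* We have $f_n(x)=\frac1{2\pi}\int_{-U}^Ue^{|u|^s-iux}\hat\Phi_n(u)\,du$ and $\mathbb E|\hat\Phi_n(u)-\Phi^p(u)|^2\le1/n$. Fourier inversion and Minkowski's inequality give
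$$\big(\mathbb E|f_n(x)-f(x)|^2\big)^{1/2}\le\int_{|u|>U}|\Phi^f(u)|\,du+\frac1{\sqrt n}\int_{-U}^Ue^{|u|^s}du.$$
The first term is at most $CU^{1/2-\beta}$ by the Cauchy–Schwarz inequality. By (9), the second is at most $CU^{1-s-\theta}=CU^{1/2-\bar\beta}$. $\square$

*Proof of Corollary 2.* Let $f_U=\mathbb EK(\cdot-Y_1)$, which has Fourier transform $\Phi^f1_{[-U,U]}$. With $w=f_U-f_0$ and $V_\nu=K(\cdot-Y_\nu)-f_U$,
$$T_n=\|w\|_2^2+\frac2n\sum_\nu\langle V_\nu,w\rangle+\frac2{n(n-1)}\sum_{\mu<\nu}\langle V_\mu,V_\nu\rangle.$$
The random summands are centred and pairwise uncorrelated. So the bias satisfies
$$\big|\|w\|_2^2-\|f-f_0\|_2^2\big|=\frac1{2\pi}\Big|\int_{|u|>U}\big(|\Phi^{f_0}|^2-|\Phi^f-\Phi^{f_0}|^2\big)\Big|\le4LU^{-2\beta},$$
and
$$\operatorname{Var}T_n=\frac4n\,\mathbb E\langle V_1,w\rangle^2+\frac2{n(n-1)}\,\mathbb E\langle V_1,V_2\rangle^2. \tag{10}$$

Put $H=K*K$ and $D=Y_1-Y_2$. As $K$ is real and even, the two scalar products in (10) are obtained from $(K*w)(Y_1)$ and $H(D)$ by centring in each observation, which does not increase second moments. The densities of $Y_1$ and $D$ are bounded by $\|g\|_\infty\le\int e^{-|u|^s}du\le C$. Plancherel's formula then gives
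$$\operatorname{Var}T_n\le\frac Cn\int_{-U}^Ue^{2|u|^s}|\Phi^f-\Phi^{f_0}|^2\,du+\frac C{n^2}\int_{-U}^Ue^{4|u|^s}du.$$
The first integral is at most $C+C\max_{1\le u\le U}u^{-2\beta}e^{2u^s}$. This maximum is attained at an endpoint, because $u^s-\beta\log u$ is convex in $\log u$. By (9) and (5),
$$\operatorname{Var}T_n\le C\big(n^{-1}+U^{-2\beta-2\theta}+U^{1-s-4\theta}\big)\le CU^{-4\beta}.$$
Since $U^{-\beta}\asymp\psi_{\beta,s}$, the result follows. $\square$

*Proof of Corollary 3.* Suppose that $\hat s_n=s$. Since $\psi_{\bar\beta,s}\le\psi_{\beta,s}$ and $\mathcal C\ge2\mathcal C^\star$, an error of either type forces
$$\big|\hat T_n-\|f-f_0\|_2^2\big|\ge\mathcal C^\star\psi_{\beta,s}^2,$$
where $\beta=\bar\beta$ under $H_0$. By Corollary 2 and Markov's inequality, each error probability is at most $n^{-5}+C/(\mathcal C^\star)^2$. $\square$

*Proof of the lower bound in Remark 1.* Take $s=1\in S_n$, $f_0=0$, $\theta=\bar\beta-1/2$ and a fixed $f\in\mathcal F(\bar\beta)$. Then
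$$\operatorname{Var}H(D)=2\,\mathbb E\langle V_1,w\rangle^2+\mathbb E\langle V_1,V_2\rangle^2,$$
so (10) gives $\operatorname{Var}T_n\ge n^{-2}\operatorname{Var}H(D)$. The mean $\mathbb EH(D)=\|f_U\|_2^2$ is bounded. Direct integration and the Riemann–Lebesgue lemma give
$$H(x)=\frac1\pi\operatorname{Re}\frac{e^{(2+ix)U}-1}{2+ix},\qquad e^{-4U}\,\mathbb EH(D)^2\longrightarrow\frac1{2\pi^2}\,\mathbb E\frac1{4+D^2}>0.$$
Thus $\operatorname{Var}T_n$ is at least of order $n^{-2}e^{4U}=(\log n)^{2-4\bar\beta}$. By the reduction to known $s$, so is the mean squared error of $\hat T_n$. $\square$
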